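\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Aclass}{\mathcal A^\delta_{K_1,K_2,C_0,C_1}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Ent}{\mathsf H}
\newcommand{\Inf}{\mathsf I}

\title{The Size of Ramsey Witnesses for Metrically Homogeneous Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The primitive 3-constrained classes from Cherlin's catalogue of metrically homogeneous graphs are Ramsey when equipped with linear orders. The known proofs give witnesses whose size is not bounded by any tower of fixed height. We prove that if copies of a $k$-vertex space are coloured with $r$ colours and a monochromatic $n$-vertex space is sought, then $2^{R^{O(n)}}$ vertices suffice, where $R=R_k(n;r)$ is the classical hypergraph Ramsey number. For $k\geq3$ and $r\geq 4$ this is a tower of height $k+1$, and height $k$ is necessary. The upper bound holds more generally for amalgamation classes of complete structures, in any finite relational language, which have finitely many obstacles to completion.
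\end{abstract}

\section*{Introduction}

A connected countable graph is metrically homogeneous if its path metric is a homogeneous metric space. The central part of Cherlin's catalogue~\cite{Cherlin} of these graphs consists of the primitive 3-constrained classes $\Aclass$. Kone\v cn\'y~\cite[Theorem~6.1]{Konecny}, in a thesis based on the joint work~\cite{Aranda}, proved that their linearly ordered members form Ramsey classes. That is, for all ordered $\str A,\str B$ in the class and every $r$ there is an ordered $\str C$ in the class such that every $r$-colouring of the copies of $\str A$ in $\str C$ is constant within some copy of $\str B$. We write $\str C\longrightarrow(\str B)^{\str A}_r$ and call $\str C$ a \emph{Ramsey witness}. This paper is about the following question: ``How many vertices does a Ramsey witness need?''

\subsection*{Organization of the paper}
Section~\ref{sec:history} reviews earlier work. Section~\ref{sec:catalogue} extracts the properties of Cherlin's classes that we use, and Section~\ref{sec:prelim} introduces our tools. In Section~\ref{sec:witness} we construct the witness and turn its colourings into consistent systems of random colourings. In Section~\ref{sec:simulation} we show that every such system can be simulated on a complete hypergraph. The bounds are deduced in Section~\ref{sec:ramsey}.

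\subsection*{Outline of the results}
Let $R_k(n;r)$ be the least $m$ such that every $r$-colouring of the $k$-subsets of $[m]=\{1,\ldots,m\}$ is constant on the $k$-subsets of some $n$-set. Put $\tw_1(x)=x$ and $\tw_{i+1}(x)=2^{\tw_i(x)}$.

\begin{maintheorem}
For every $\delta\geq3$ and $k\geq1$ there is a constant $c$ with the following property. For all primitive admissible parameters $(\delta,K_1,K_2,C_0,C_1)$, all $n>k$ and all $r\geq 2$ there is a linearly ordered $\str C\in\Aclass$ with
\[ |C|\leq 2^{R_k(n;r)^{cn}} \]
such that $\str C\longrightarrow(\str B)^{\str A}_r$ for all linearly ordered $\str A,\str B\in\Aclass$ with $|A|=k$ and $|B|=n$.
\end{maintheorem}

Every such $\str C$ has at least $R_k(n;r)$ vertices. For fixed $k\geq3$ and $r\geq4$, the optimal size therefore lies between $\tw_k(\Omega(n))$ and $\tw_{k+1}(O(n))$. We do not close this gap of one exponential.

The proof applies Ramsey's theorem exactly once. The vertices of the witness are divided into $m=R_k(n;r)$ levels. Given a colouring, we construct a random colouring of the $k$-subsets of $[m]$ which, on each set of $n$ levels, is almost indistinguishable from the colouring of a random copy of $\str B$ placed on these levels. The former is monochromatic on some $n$ levels with non-negligible probability, and hence so is the latter.

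The difficulty is that one cannot simply pick a vertex from each level. Different $k$-sets of levels ask for different distances between the same two vertices, and the requests taken together contain forbidden cycles. We therefore replace each copy of $\str A$ by a finely subdivided \emph{gadget}. Gadgets can be combined without creating an obstacle, and an entropy argument lets us simulate the colour of the copy from the colours on its gadget. All losses in this part of the proof are polynomial.

\section{History and background}\label{sec:history}

Ne\v set\v ril~\cite{Nesetril} proved that ordered metric spaces are Ramsey. Hubi\v cka and Ne\v set\v ril~\cite{HN} generalised his argument to locally finite classes, and the results of~\cite{Aranda,Konecny} follow from their theorem and the magic completion algorithm. These proofs use the partite construction. It takes at least one exponential for every copy of $\str A$ in an auxiliary Ramsey structure, and in~\cite{HN} the whole construction is moreover iterated. Proofs using parameter words were given by Ma\v sulovi\'c~\cite{Masulovic} for metric spaces and by Balko et al.~\cite{Balko} for Cherlin's classes. Their finite forms inherit the bounds of the Graham--Rothschild theorem. We are not aware of an earlier bound for Cherlin's classes by a tower of height independent of $n$.

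Good bounds are known when one colours edges and no cycles are forbidden. Induced Ramsey numbers of hypergraphs were bounded by a power of the classical ones by Conlon, Dellamonica, La Fleur, R\"odl and Schacht~\cite{CDLRS}, and those of graphs are exponential~\cite{ACDFM}. For Folkman numbers see~\cite{RRS}. Basu, R\"odl and Sales~\cite{BRS} pointed out that the classical proofs give only tower-type bounds already for colouring triangles in graphs, and they obtained towers of fixed height for several families of target graphs.

We borrow the following ideas. The types of Section~\ref{sec:types} and their gluing come from the theory of universal structures with forbidden homomorphisms, see Cherlin, Shelah and Shi~\cite{CSS}. The structure $\str\Gamma_N$ is a variant of the valuation constructions of EPPA-witnesses~\cite{HKN}. Sparse random hypergraphs were used to analyse consistent random orderings by Angel, Kechris and Lyons~\cite{AKL}, and Lemma~\ref{lem:split} is in the same spirit. Theorem~\ref{thm:simulation} is a finite relative of the Aldous--Hoover theorem~\cite{Aldous} and of its structural version by Crane and Towsner~\cite{CT}; the latter assumes higher amalgamation properties which metric spaces lack. Lemma~\ref{lem:pinning} is a multidimensional form of the pinning lemma of Montanari~\cite{Montanari} and of Raghavendra and Tan~\cite{RT}.

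\section{Cherlin's classes and their obstacles}\label{sec:catalogue}

The class $\Aclass$ consists of the finite metric spaces with distances in $\{0,1,\ldots,\delta\}$ in which every triangle, with perimeter $p$ and shortest side $s$, satisfies $p<C_0$ if $p$ is even and $2K_1<p<\min(2K_2+2s,C_1)$ if $p$ is odd. The \emph{primitive admissible} parameters are those listed in~\cite[Theorem~2.3]{Konecny}; there are finitely many for each $\delta$. We only need the following facts about them. A \emph{completion} of an edge-labelled graph is obtained by assigning labels to all its non-edges.

\begin{theorem}[{\cite{Cherlin}, \cite[Theorem~2.3, Observation~5.4, Lemma~6.3]{Konecny}}]\label{thm:known}
For primitive admissible parameters, $\Aclass$ is an amalgamation class, and for some distance $M$ it contains all finite spaces in which every non-zero distance is $M$. There is a finite set $\mathcal O$ of edge-labelled cycles such that a finite graph with edges labelled by $1,\ldots,\delta$ has a completion in $\Aclass$ if and only if no member of $\mathcal O$ has a homomorphism to it.
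\end{theorem}

We work with structures in a finite relational language. Two distinct vertices are \emph{adjacent} if they occur together in a tuple of some relation. Paths, components and \emph{cliques} refer to this adjacency, and the empty set is a clique. A structure is \emph{$\F$-free} if no member of $\F$ has a homomorphism to it. To \emph{glue} structures along some vertices means to identify these vertices in the disjoint union, adding no further tuples.

\begin{definition}\label{defn:obstructed}
An amalgamation class $\K$ in a finite relational language is \emph{finitely obstructed} if:
\begin{enumerate}
\item[(K1)] every member of $\K$ is a clique, and no tuple in its relations repeats a vertex;
\item[(K2)] every homomorphism between members of $\K$ is an embedding; and
\item[(K3)] there is a finite set $\F$ of finite structures such that a finite structure has an injective homomorphism to a member of $\K$ if and only if it is $\F$-free.
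\end{enumerate}
\end{definition}

\begin{observation}\label{obs:cherlin}
For primitive admissible parameters, $\Aclass$ is finitely obstructed.
\end{observation}
\begin{proof}
Use one binary relation for each non-zero distance. Then (K1) and (K2) are clear. For (K3), let $\F$ consist of all orientations of the members of $\mathcal O$, all loops, and all two-vertex structures with arcs in two different relations.
\end{proof}

From now on we fix a finitely obstructed class $\K$, its set $\F$ and its Fra\"\i ss\'e limit $\str M$, which is $\F$-free. We also fix $\ell\geq2$ bounding the arities of the relations and the sizes of the members of $\F$. All constants may depend on $\K$.

\section{Preliminaries}\label{sec:prelim}

We need the Herwig--Lascar theorem in its original form, for a prescribed set of partial automorphisms. It will be applied only once, to a structure of constant size.

\begin{theorem}[{Herwig--Lascar~\cite[Theorem~3.2]{HL}}]\label{thm:hl}
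Let $\str X$ be a finite structure and $\mathcal P$ a set of its partial automorphisms. If $\str X$ is a substructure of an $\F$-free structure in which all members of $\mathcal P$ extend to automorphisms, then it is a substructure of a finite $\F$-free structure with the same property.
\end{theorem}

Two probability distributions are \emph{$\varepsilon$-close} if their total variation distance is at most $\varepsilon$. Entropy $\Ent$ and mutual information $\Inf$ are measured in bits. By Pinsker's inequality, distributions with Kullback--Leibler divergence at most $\varepsilon^2$ are $\varepsilon$-close.

\begin{definition}[Levelled structures]
Given $m$, a \emph{levelled structure} is a finite $\F$-free structure $\str H$ with a \emph{level} map $\lambda\colon H\to[m]$ such that adjacent vertices have different levels and every clique induces a member of $\K$. Embeddings of levelled structures are required to preserve levels. We write $\str H'\leq\str H$ if $H'\subseteq H$ and the inclusion is a level-preserving homomorphism. A \emph{$j$-sort} is an isomorphism type of levelled cliques with $j$ vertices; we identify it with a representative.
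\end{definition}

If $\str H'\leq\str H$, then by (K2) each clique of $\str H'$ induces the same structure in $\str H$. Between two cliques of the same sort there is exactly one isomorphism.

\begin{definition}[Systems]
Let $\Sigma$ be a finite set. A \emph{$j$-system of order $L$ over $\Sigma$} assigns to every levelled structure $\str H$ with at most $L$ vertices a probability distribution $P_{\str H}$ on the colourings of the $j$-vertex cliques of $\str H$ by $\Sigma$, such that:
\begin{enumerate}
\item[(S1)] every isomorphism $\str H\to\str H'$ carries $P_{\str H}$ to $P_{\str H'}$; and
\item[(S2)] if $\str H'\leq\str H$, then the restriction of $P_{\str H}$ to the cliques of $\str H'$ is $\frac1L$-close to $P_{\str H'}$.
\end{enumerate}
\end{definition}

For a levelled structure $\str H$, let $\str H^+$ be obtained by embedding every clique of $\str H$, including the empty one, into a new copy of $\str M$ and gluing this copy to $\str H$ along the clique. By homogeneity, the choice of the embeddings does not matter. By (K3) there is a homomorphism $\str H\to\str M$. It is an embedding on each clique, so it extends to $\str H^+$. Hence $\str H^+$ is $\F$-free.

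\section{The witness}\label{sec:witness}

In this section we prove the following.

\begin{theorem}\label{thm:witness}
For every $k\geq 1$ there is $c$ such that for every integer $L\geq2$ there is an $\F$-free structure $\str\Gamma$ with at most $2^{L^c}$ vertices and the following property. For every $m$ and every colouring $\chi$ of the $k$-subsets of $[m]\times\Gamma$ with $r\leq L$ colours, there is a $k$-system $P$ of order $L$ over $[r]$ such that each colouring in the support of each $P_{\str H}$ has the form
\begin{equation}\label{eq:pullback}
Q\mapsto\chi\bigl(\{(\lambda(v),\theta(v)):v\in Q\}\bigr)
\end{equation}
for some homomorphism $\theta\colon\str H\to\str\Gamma$.
\end{theorem}

\subsection{Types and random homomorphisms}\label{sec:types}

An \emph{ambient} is a countable $\F$-free structure which receives a homomorphism from $\str M$. A \emph{pattern} is a finite structure with a distinguished tuple of distinct \emph{roots} and at most $\ell$ other vertices. A tuple $\bar u$ of distinct vertices of an ambient $\str G$ \emph{realises} a pattern if some homomorphism from the pattern to $\str G$ sends the roots to $\bar u$. The \emph{type} of $\bar u$ is the set of patterns it realises. It determines the structure induced on $\bar u$ and the types of all subtuples of $\bar u$, in any order. There are finitely many types of each length. The empty tuple has the same type in all ambients, since it realises precisely the $\F$-free patterns.

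\begin{lemma}[Gluing Lemma]\label{lem:glue}
Let $\bar u$ and $\bar u'$ be tuples of the same type in ambients $\str G$ and $\str G'$, and let $\str G''$ be obtained by gluing $\str G$ and $\str G'$ along them. Then $\str G''$ is an ambient, and all tuples of $\str G$ and of $\str G'$ keep their types in $\str G''$.
\end{lemma}
\begin{proof}
Let $X$ be a set of at most $\ell$ vertices of $\str G''$ outside $G$. The structure induced on $\bar u'\cup X$ is a pattern realised by $\bar u'$ in $\str G'$, and hence by $\bar u$ in $\str G$. So the identity on $G$ extends to a homomorphism from the structure induced on $G\cup X$ to $\str G$. This shows that $\str G''$ is $\F$-free and that tuples of $\str G$ realise no new patterns. The argument for $\str G'$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:base}
There are a finite $\F$-free structure $\str W$ and, for every type $\tau$ of length $t\leq\ell$, a distribution $\pi_\tau$ on $W^t$ such that the following holds. If $\bar u$ has type $\tau$, then $\pi_\tau$ is supported on embeddings into $\str W$ of the structure induced on $\bar u$, and the marginal of $\pi_\tau$ on a subtuple of type $\tau'$ is $\pi_{\tau'}$.
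\end{lemma}
\begin{proof}
By Lemma~\ref{lem:glue} for empty tuples, some ambient $\str G$ has a finite substructure $\str X$ containing tuples of all types of length at most $\ell$. Let $\mathcal P$ be the set of type-preserving maps between tuples of $\str X$, with types taken in $\str G$.

Suppose that $\bar u$ and $\bar w$ have the same type and $v\notin\bar u$. Glue a new copy of the ambient to the old one, identifying the copy of $\bar u$ with $\bar w$. By Lemma~\ref{lem:glue} no types change, and if $v'$ is the copy of $v$, then $\bar uv$ and $\bar wv'$ have the same type. Repeating this back and forth countably many times, we obtain an $\F$-free extension of $\str G$ in which all members of $\mathcal P$ extend to automorphisms.

Let $\str W\supseteq\str X$ be given by Theorem~\ref{thm:hl}. All tuples of $\str X$ of type $\tau$ lie in one orbit of the automorphism group of $\str W$. Let $\pi_\tau$ be uniform on this orbit.
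\end{proof}

\begin{definition}
For $N\geq\ell$, the vertices of $\str\Gamma_N$ are the pairs $(i,x)$, where $i\in[N]$ is a \emph{name} and $x$ assigns a vertex $x_S$ of $\str W$ to every $\ell$-set $S\subseteq[N]$ containing $i$. A tuple of vertices lies in a relation if their names are distinct and, for every $\ell$-set $S$ containing these names, their $S$-coordinates form a tuple of that relation in $\str W$.
\end{definition}

The names of any $\ell$ vertices lie in some $\ell$-set $S$, and on these vertices the $S$-coordinate is a homomorphism to $\str W$. Thus $\str\Gamma_N$ is $\F$-free. It has at most $N|W|^{N^\ell}$ vertices.

Given an ambient $\str G$ and a set $X$ of at most $N$ of its vertices, define a \emph{random map} $\theta\colon X\to\Gamma_N$ as follows. Give the vertices of $X$ distinct names uniformly at random. Then, independently for each $S$, sample the $S$-coordinates of the vertices with names in $S$ from $\pi_\tau$, where $\tau$ is the type of these vertices in $\str G$. Lemma~\ref{lem:base} gives:

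\begin{observation}\label{obs:random}
The map $\theta$ is always a homomorphism on the structure induced on $X$. The distribution of its restriction to a tuple depends only on the type of the tuple.
\end{observation}

\subsection{The ambient is almost invisible}

Fix $k,L,m,r$ and $\chi$ as in Theorem~\ref{thm:witness}, and put
\[
\varepsilon=\frac1{(\ell+1)L^3},\qquad \beta=L^{k+1},\qquad d=\frac{8\beta}{\varepsilon^2},\qquad t=\frac{2(\ell+1)d^{\ell+1}}{\varepsilon},\qquad N=L+2t.
\]
Since $N$ is polynomial in $L$, the structure $\str\Gamma=\str\Gamma_N$ has the required size.

Let $\str H$ be a levelled structure with at most $L$ vertices; we regard $H$ also as a tuple. An ambient $\str G$ \emph{surrounds} $\str H$ if $H\subseteq G$ and the inclusion extends to a homomorphism $\str H^+\to\str G$. In this case, let $P_{\str G,\str H}$ be the distribution of the colouring~\eqref{eq:pullback} of the $k$-cliques of $\str H$, where $\theta$ is the random map. For a given $\str H$, it depends only on the type of $H$ in $\str G$.

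The type records, for example, the short walks in $\str G$ between non-adjacent vertices of $\str H$. We show that the colours of cliques carry almost no information about it. Let $u\neq v$ be non-adjacent in $\str H$ and put $Z=H\setminus\{u,v\}$. The \emph{splitting} $\str G^{uv}$ consists of two copies of $\str G$ glued along $Z$, where $u$ is taken from the first copy and $v$ from the second. It has a homomorphism to $\str G$ fixing $H$, so it is an ambient and $H$ realises no new patterns in it. It surrounds $\str H$, because every clique of $\str H$ misses $u$ or $v$.

\begin{lemma}[Splitting Lemma]\label{lem:split}
$P_{\str G,\str H}$ and $P_{\str G^{uv},\str H}$ are $\varepsilon$-close.
\end{lemma}
\begin{proof}
Let $E$ be a random bipartite graph with $t$ left and $t$ right vertices, each edge being present independently with probability $d/t$. Take a copy of $\str G$ for every vertex and every edge of $E$, and glue all of them along $Z$. Denote by $u_a$ the vertex $u$ in the copy of a left vertex $a$, and by $v_b$ the vertex $v$ in the copy of a right vertex $b$. In the copy of an edge $ab$, identify $u$ with $u_a$ and $v$ with $v_b$. The resulting structure $\str G_E$ has a natural homomorphism to $\str G$, so it is an ambient. Let $H_{ab}$ be the tuple $H$ with $u_a,v_b$ in place of $u,v$.

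If $ab\in E$, then $H_{ab}$ has the type of $H$ in $\str G$, as there are homomorphisms in both directions matching these tuples.

If $a$ and $b$ have distance more than $\ell+1$ in $E$, then $H_{ab}$ has the type of $H$ in $\str G^{uv}$. Indeed, the copies of $a$ and $b$ together form a copy of $\str G^{uv}$. Conversely, consider the structure induced on $H_{ab}$ and at most $\ell$ further vertices. After deleting $Z$, the vertices $u_a$ and $v_b$ lie in different components, since a path between them would give a path of length at most $\ell+1$ in $E$. Sending the component of $u_a$ to the first copy of $\str G$ and the other components to the second gives a homomorphism to $\str G^{uv}$ which takes $H_{ab}$ to $H$.

Sample $E$, and then the random map on the set consisting of $Z$, all $u_a$ and all $v_b$. Let $Y_{ab}$ be the colouring~\eqref{eq:pullback} of $\str H$ given by its restriction to $H_{ab}$. No clique of $\str H$ contains both $u$ and $v$, so the whole family $Y=(Y_{ab})$ is described by $\beta$ bits for each vertex of $E$. The edge indicators $E_{ab}$ are independent, and therefore
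\[ \sum_{a,b}\Inf(Y_{ab};E_{ab})\leq\Inf(Y;E)\leq\Ent(Y)\leq2t\beta. \]
Choose $a,b$ with $\Inf(Y_{ab};E_{ab})\leq2\beta/t$. The event $ab\in E$ has probability $d/t$. So the distribution of $Y_{ab}$ conditioned on it, which is $P_{\str G,\str H}$, has divergence at most $2\beta/d=(\varepsilon/2)^2$ from the unconditioned one. On the other hand, $a$ and $b$ have distance at most $\ell+1$ with probability at most $(\ell+1)d^{\ell+1}/t=\varepsilon/2$. Hence the unconditioned distribution is $\frac\varepsilon2$-close to $P_{\str G^{uv},\str H}$.
\end{proof}

A \emph{round} consists of splitting successively at all non-adjacent pairs of $\str H$.

\begin{lemma}[Convergence Lemma]\label{lem:converge}
If $\str G$ surrounds $\str H$, then after $\ell+1$ rounds $H$ has the same type as in $\str H^+$.
\end{lemma}
\begin{proof}
All the ambients surround $\str H$, so the patterns realised by $H$ in $\str H^+$ are realised throughout. For the converse, we show by induction on $s=0,\ldots,\ell$ that every pattern with at most $s$ non-roots which is realised by $H$ after $s+1$ rounds is realised by $H$ in $\str H^+$.

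A pattern decomposes into \emph{pieces}, each being either a single tuple of roots in a relation, or a component of the non-roots with all the tuples meeting it. It is realised if and only if all its pieces are. So consider a single piece, and let $Q\subseteq H$ be the set of roots occurring in its tuples.

Suppose that $Q$ is a clique of $\str H$. The image of the piece is finite and $\F$-free, so it has a homomorphism to $\str M$. This is an embedding on the clique $Q$ of $\str H$. By homogeneity, the piece is realised in the copy of $\str M$ glued to $Q$.

Otherwise $Q$ contains vertices $u,v$ which are non-adjacent in $\str H$, and the piece contains a path from $u$ to $v$ with no root in its interior. Splitting creates no new patterns, so the piece is realised right after the splitting at $uv$ in round $s+1$. At that moment $Z$ separates $u$ from $v$, so some interior vertex of the path is mapped into $Z$. In particular $s\geq1$. Identifying this vertex with the corresponding root gives a pattern with at most $s-1$ non-roots which is realised at that moment, and hence also after $s$ rounds. By induction it is realised in $\str H^+$, and so is the original piece.
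\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Put $P_{\str H}=P_{\str H^+,\str H}$. Condition (S1) and the statement about supports follow from Observation~\ref{obs:random}. If $\str H'\leq\str H$, then $\str H^+$ surrounds $\str H'$ and the restriction of $P_{\str H}$ to $\str H'$ is $P_{\str H^+,\str H'}$. By Lemmas~\ref{lem:split} and~\ref{lem:converge}, its distance from $P_{\str H'}$ is at most $(\ell+1)L^2\varepsilon=1/L$.
\end{proof}

\section{Simulating a system}\label{sec:simulation}

We now forget the witness and work with an arbitrary system. Our aim is to show that on complete structures it behaves as if the colour of a clique depended only on its sort.

\begin{theorem}\label{thm:simulation}
For every $j\geq0$ there is $c_j\geq1$ such that the following holds. Let $x\geq\max(m,2)$ be an integer, let $|\Sigma|\leq2^x$, and let $P$ be a $j$-system of order at least $x^{c_j}$ over $\Sigma$. Then there is a random map $\Phi$ from the $j$-sorts to $\Sigma$ such that for every levelled clique $\str B$, the distribution of the colouring $Q\mapsto\Phi(\text{sort of }Q)$ of the $j$-subsets of $B$ is $\frac1x$-close to $P_{\str B}$.
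\end{theorem}

Note that one map $\Phi$ serves all $\str B$, even those which disagree on common levels.

\subsection{Resampling an entry of an array}

\begin{lemma}[Pinning Lemma]\label{lem:pinning}
Let $s,U\geq1$ be integers. For $\mathbf a\in\{0,\ldots,U^2\}^s$, let $Y_{\mathbf a}$ and $Z_{\mathbf a}=(Z^1_{\mathbf a},\ldots,Z^s_{\mathbf a})$ be random variables such that each $Y_{\mathbf a}$ and each $Z^t_{\mathbf a}$ takes at most $2^\beta$ values, and $Z^t_{\mathbf a}$ does not change when $a_t$ is changed. Suppose that their joint distribution is invariant under permuting the values of any one coordinate of the indices. Let $V_q$ be the family of all $Y_{\mathbf a}$ with $\mathbf 0\neq\mathbf a\in\{0,\ldots,q\}^s$. Then
\[ \frac1U\sum_{q\in\{0,U,\ldots,(U-1)U\}}\Inf(Y_{\mathbf 0};Z_{\mathbf 0}\mid V_q)\leq\frac{(s+1)\beta}U. \]
\end{lemma}
\begin{proof}
The function $h(q)=\Ent(Y_{\mathbf 0}\mid V_q)$ is non-increasing with values in $[0,\beta]$. Fix $q$, put $J=\{q+1,\ldots,q+U\}^s$, and let $V$ be the family of all $Y_{\mathbf a}$ with $\mathbf a\in[q+U]^s\setminus J$. By the chain rule and symmetry,
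\[ \Ent(Y_J\mid V)\geq U^sh(q+U-1)\geq U^sh(q+U). \]
The family $Z_J$ consists of only $sU^{s-1}$ different variables. For $\mathbf a\in J$, the family $V$ contains all entries indexed by $\prod_t([q]\cup\{a_t\})$ except $Y_{\mathbf a}$. Hence
\[ \Ent(Y_J\mid V)\leq\Ent(Z_J)+\sum_{\mathbf a\in J}\Ent(Y_{\mathbf a}\mid Z_{\mathbf a},V)\leq sU^{s-1}\beta+U^s\,\Ent(Y_{\mathbf 0}\mid Z_{\mathbf 0},V_q). \]
Together these give $\Inf(Y_{\mathbf 0};Z_{\mathbf 0}\mid V_q)\leq h(q)-h(q+U)+s\beta/U$, and the sum over $q$ telescopes.
\end{proof}

\subsection{Gadgets}

Fix $j\geq1$ and a $j$-sort $\sigma$. We call its vertices \emph{corners}. A \emph{complex} is a finite set of vertices with levels, containing the corners, together with a family of $j$-sets called \emph{facets}, each with the same levels as $\sigma$. Subsets of facets are \emph{faces}, and two vertices are adjacent if they form a face.

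To \emph{subdivide} a non-empty face $\tau$, add a new vertex $v'$ on the level of $v$ for each $v\in\tau$. Then replace each facet containing $\tau$ by the $2^{|\tau|}-1$ facets obtained by changing $v$ to $v'$ for all $v$ in a non-empty subset of $\tau$. The faces containing $\tau$ are destroyed and are never re-created by later subdivisions. All other faces survive.

\begin{lemma}[Subdivision Lemma]\label{lem:subdivision}
For every $\rho\geq1$ there is a finite sequence of subdivisions of the complex with the single facet $\sigma$ such that the first one is at $\sigma$, each later one is at a face containing a non-corner, and in the final complex no connected set of at most $\rho$ non-corners has all corners among its neighbours.
\end{lemma}
\begin{proof}
No vertex is adjacent to the corner on its own level, so for $\rho=1$ the first subdivision is enough. Suppose that a complex $\Delta$ works for $\rho$. Subdivide, in order of decreasing size, all faces of $\Delta$ which have at least two vertices and contain a non-corner. Call the result $\Delta'$. Define the \emph{owner} $o(v)$ to be $\{v\}$ if $v$ is an old vertex (a vertex of $\Delta$), and $\tau$ if $v$ was created by subdividing $\tau$.

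Throughout this process, the old vertices of each facet form a face of $\Delta$, and the owners of its new vertices form a chain of sets containing that face. Indeed, when $\tau$ is subdivided, the larger faces of $\Delta$ containing it have already been destroyed, so the old part of every facet containing $\tau$ is exactly $\tau$. At the end, two old vertices are adjacent only if both are corners. Thus any two adjacent vertices of $\Delta'$, not both corners, have owners comparable by inclusion.

Suppose that $X$ is a connected set of at most $\rho+1$ non-corners of $\Delta'$ with all corners among its neighbours. Then $|X|\geq2$. For each $v\in X$ choose a non-corner $\varphi(v)\in o(v)$, and let $w\in X$ have an owner of maximum size. Adjacent vertices of $X$ have images which are equal or adjacent in $\Delta$. The neighbours of $w$ in $X$ are all mapped into the face $o(w)$. Hence $\varphi(X\setminus\{w\})$ is connected in $\Delta$. A corner adjacent to $v\in X$ lies in $o(v)$. So it is adjacent in $\Delta$ to $\varphi(v)$ and, if $v=w$, also to the image of any neighbour of $w$ in $X$. Therefore $\varphi(X\setminus\{w\})$ contradicts the choice of $\Delta$.
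\end{proof}

Let $\Delta_0,\ldots,\Delta_p$ be the complexes given by Lemma~\ref{lem:subdivision} for $\rho=j(\ell+1)$. The number $p$ depends only on $j$ and $\ell$. We now replace every vertex by a \emph{class} of vertices on the same level, obtaining levelled structures $\str D_0,\ldots,\str D_p$. Two vertices of $\str D_i$ are \emph{joined} if their classes are adjacent in $\Delta_i$ or if they are distinct corners. A tuple of pairwise joined vertices lies in a relation if the corners on the same levels do, and there are no other tuples. By (K1) for two-vertex structures, joined vertices are adjacent. A \emph{cell} of $\str D_i$ is a clique consisting of one vertex from each class of a facet.

The sizes of the classes depend on an integer $y\geq2$. Each corner forms a class by itself. If $\Delta_{i+1}$ arises by subdividing $\tau$, put
\[ \beta_i=y\,(j+|D_i|^j),\qquad U_i=(j+1)\beta_i(py)^2. \]
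For $v\in\tau$, the class of $v'$ consists of $U_i^2$ copies of the class of $v$. They are numbered from $1$, and the class of $v$ itself is copy $0$. The \emph{gadget} is $\str D_\sigma=\str D_p$. Its size is bounded by a polynomial in $y$ depending only on $j$ and $\ell$.

If $\sigma$ is a clique of a levelled structure $\str H$, let $\str H\cup\str D_i$ be obtained by gluing along $\sigma$. Sending each non-corner of $\str D_i$ to the corner on its level is a retraction onto $\str H$, so $\str H\cup\str D_i$ is again a levelled structure.

\begin{lemma}[Decoding Lemma]\label{lem:decode}
Let $P$ be a $j$-system of order $L\geq|D_\sigma|$ over $\Sigma$, where $|\Sigma|\leq2^y$. There is a randomised map $g_\sigma$ from the colourings of the cells of $\str D_\sigma$ to $\Sigma$ with the following property.

Let $\str H$ be a levelled structure containing $\sigma$ with $|H\cup D_\sigma|\leq L$. Let $\zeta=(\zeta_v)_{v\in\sigma}$, where $\zeta_v$ is a function, with at most $2^y$ values, of the colours of those $j$-cliques of $\str H$ which miss $v$. Sample a colouring from $P_{\str H\cup\str D_\sigma}$, let $\xi$ be the colour of $\sigma$, and let $\tilde\xi$ be the output of $g_\sigma$. Then the distributions of $(\xi,\zeta)$ and $(\tilde\xi,\zeta)$ are $\bigl(\frac1y+\frac{4p+1}L\bigr)$-close.
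\end{lemma}
\begin{proof}
Let $\mu_i$ be the joint distribution of $\zeta$ and the colouring of the cells of $\str D_i$ under $P_{\str H\cup\str D_i}$. For each $i<p$ we find a randomised map $g_i$, independent of $\str H$ and $\zeta$, from colourings of the cells of $\str D_{i+1}$ to colourings of the cells of $\str D_i$, which takes $\mu_{i+1}$ to a distribution $(\frac1{py}+\frac4L)$-close to $\mu_i$. The only cell of $\str D_0$ is $\sigma$, so the lemma then follows by composing these maps and using (S2) once more.

Let $\tau$ be the face of $\Delta_i$ being subdivided, and put $s=|\tau|$ and $U=U_i$. Map $H\cup D_{i+1}$ onto $H\cup D_i$ by sending each copy of a class of $\tau$ to copy $0$. Let $\str G$ be the structure on $H\cup D_{i+1}$ whose relations are the full preimages of those of $\str H\cup\str D_i$. It is a levelled structure with $\str H\cup\str D_i\leq\str G$ and $\str H\cup\str D_{i+1}\leq\str G$. Sample a colouring from $P_{\str G}$.

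Each $\mathbf a\in\{0,\ldots,U^2\}^s$ selects one copy of each class of $\tau$, and thereby a copy of $\str H\cup\str D_i$ in $\str G$. In this copy, let $Y_{\mathbf a}$ be the colouring of the cells whose facets contain $\tau$. Let $Z_{\mathbf a}$ consist of the colours of the remaining cells and the values of the functions $\zeta_v$. Each remaining cell misses some class of $\tau$. Each $\zeta_v$ also ignores some class of $\tau$, namely $\{v\}$ if $i=0$ and any non-corner class if $i>0$. So $Z_{\mathbf a}$ splits into $s$ parts as in Lemma~\ref{lem:pinning}, with $\beta=\beta_i$. Permuting the copies of one class is an automorphism of $\str G$, so the required symmetry follows from (S1).

Choose $q\in\{0,U,\ldots,(U-1)U\}$ uniformly and resample $Y_{\mathbf 0}$ from its conditional distribution given $V_q$. By Lemma~\ref{lem:pinning}, Pinsker's inequality and concavity of the square root, this changes the distribution of $(Y_{\mathbf 0},Z_{\mathbf 0})$ by at most $\sqrt{(s+1)\beta_i/U}\leq\frac1{py}$. Note that $V_q$ only involves cells of $\str D_{i+1}$.

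The conditional distribution just used depends on $\str H$. Let $\str G^*\leq\str G$ be the structure obtained in the same way for $\str H=\sigma$. Define $g_i$ by resampling as above, but with the conditional distribution computed from $P_{\str G^*}$ (arbitrary if the condition has probability zero), and keeping the colours of the remaining cells. By (S2), the distributions of $(V_q,Y_{\mathbf 0})$ under $P_{\str G}$ and $P_{\str G^*}$ are $\frac1L$-close, and so are those of $V_q$. By the triangle inequality, the expected distance between the two conditional distributions is at most $\frac2L$. Passing from $P_{\str G}$ to $P_{\str H\cup\str D_i}$ and $P_{\str H\cup\str D_{i+1}}$ costs another $\frac2L$.
\end{proof}

\subsection{Distributing gadgets among smaller cliques}

The \emph{carrier} $c(v)$ of a non-corner $v$ of $\str D_\sigma$ is the set of corners which can be reached from $v$ by a path of length at most $\ell$ with no corner in its interior. For a corner $v$ put $c(v)=\{v\}$.

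\begin{observation}\label{obs:carrier}
For every cell of $\str D_\sigma$, the union of the carriers of its vertices is a proper subset of $\sigma$.
\end{observation}
\begin{proof}
Since $\sigma$ is not a facet of $\Delta_p$, the cell contains a non-corner. Take its non-corners, together with the interior of one path to each corner in their carriers. This is a connected set of at most $j(\ell+1)$ non-corners, and every corner in the union is its neighbour. Now apply Lemma~\ref{lem:subdivision} to the corresponding set of classes.
\end{proof}

Given a levelled structure $\str H$, define its extension $\widehat{\str H}$ as follows.
\begin{itemize}
\item For every $j$-sort $\sigma$, every non-corner $v$ of $\str D_\sigma$ and every embedding $f$ of the clique $c(v)$ into $\str H$, add a \emph{new} vertex $(\sigma,v,f)$ on the level of $v$. If $v$ is a corner and $f$ embeds $\{v\}$ into $\str H$, let $(\sigma,v,f)$ stand for $f(v)$.
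\item Join the adjacent vertices of $\str H$. Whenever $u,v$ are adjacent in $\str D_\sigma$ and $f$ embeds $c(u)\cup c(v)$ into $\str H$, join $(\sigma,u,f|_{c(u)})$ and $(\sigma,v,f|_{c(v)})$.
\item A tuple of pairwise joined vertices which includes a new vertex $(\sigma,v,f)$ lies in a relation if the corners of $\sigma$ on the same levels do. No other tuples are added.
\end{itemize}
This construction commutes with isomorphisms, and $\str H'\leq\str H$ implies $\widehat{\str H'}\leq\widehat{\str H}$.

\begin{lemma}[No New Obstacles Lemma]\label{lem:free}
$\widehat{\str H}$ is a levelled structure.
\end{lemma}
\begin{proof}
A new vertex $(\sigma,v,f)$ is joined only to new vertices with the same $\sigma$ and to vertices in the range of $f$. Hence every clique containing it is isomorphic to a subset of $\sigma$. It remains to show that $\widehat{\str H}$ is $\F$-free. For this it suffices to map the structure induced on $H$ and at most $\ell$ new vertices homomorphically to $\str H^+$. We use the identity on $H$ and treat each component $X$ of these new vertices separately. All vertices of $X$ belong to the same sort $\sigma$.

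Suppose that $z\in H$ has a neighbour $(\sigma,u,f)$ in $X$, and let $e$ be the corner on the level of $z$. Then $e$ is adjacent to $u$ and $f(e)=z$. As $X$ is connected and $|X|\leq\ell$, we have $e\in c(v)$ for every $(\sigma,v,f')\in X$. The embeddings of joined vertices agree on their common domain, so $f'(e)=z$ for every $(\sigma,v,f')\in X$.

Now fix one $(\sigma,v,f')\in X$. We have shown that the range of $f'$, which is a clique of $\str H$, contains all neighbours of $X$ in $H$. By homogeneity, $f'$ extends to an embedding of $\sigma$ into the copy of $\str M$ glued to this clique. Send each vertex of $X$ to the image of the corner on its level. This preserves all tuples meeting $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
We use induction on $j$. For $j=0$ take $c_0=1$, and let $\Phi$ be distributed as the colouring of the empty structure. The claim is then (S2).

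Let $j\geq1$ and denote the order of $P$ by $L$. Use the gadgets with parameter $y=4x^{j+1}$. There are $O(m^j)$ sorts, so $|\widehat H|$ is bounded by a polynomial in $x$ and $|H|$. Choose an integer $x'\geq4x$, polynomial in $x$, such that $x'\geq x|\widehat Q|^j$ for every $(j-1)$-sort $\str Q$, and put $L'=\lceil(x')^{c_{j-1}}\rceil$. If $c_j$ is a large enough constant, then $L\geq L'$, $L\geq(4p+1)y$, and $L\geq|\widehat H|$ whenever $|H|\leq L'$.

\paragraph{A $(j-1)$-system.} For $|H|\leq L'$, define $P'_{\str H}$ as follows. Sample a colouring from $P_{\widehat{\str H}}$, which exists by Lemma~\ref{lem:free}. Let the colour of a $(j-1)$-clique $\str Q$ of $\str H$ be the restriction of this colouring to the $j$-cliques of $\widehat{\str Q}\leq\widehat{\str H}$. Using the unique isomorphism of $\str Q$ with its sort, we encode this restriction as a string of $x'$ bits. Conditions (S1) and (S2) are inherited from $P$, so $P'$ is a $(j-1)$-system of order $L'$. Let $\Phi'$ be the random map given for it by the induction hypothesis, with $x'$ in place of $x$.

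\paragraph{Definition of $\Phi$.} For a $j$-sort $\sigma$, the vertices $(\sigma,v,\mathrm{id})$ form a copy of $\str D_\sigma$ in $\widehat\sigma$. By Observation~\ref{obs:carrier}, each of its cells is a clique of $\widehat{\str Q}$ for some $(j-1)$-subset $Q$ of $\sigma$. Fix such a $Q$ for each cell, and read the colour of the cell from the value of $\Phi'$ on the sort of $Q$ (arbitrarily, if this value is not a valid code). Let $\Phi(\sigma)$ be the output of $g_\sigma$ on the resulting colouring, using independent randomness for different sorts.

\paragraph{Verification.} Let $\str B$ be a levelled clique, so $|B|\leq m$. Its $j$-subsets have different sorts, and we identify them with these sorts. Let $\str B^*\leq\widehat{\str B}$ be obtained by gluing $\str D_\sigma$ to every $j$-subset $\sigma$ of $B$. By the choice of $\Phi'$ and (S2), the colouring of the cells of these gadgets read from $\Phi'$ is $(\frac1{x'}+\frac1L)$-close in distribution to the one given by $P_{\str B^*}$.

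Sample a colouring from $P_{\str B^*}$. Starting from the true colours of the $j$-subsets of $B$, replace them one at a time by the outputs of the maps $g_\sigma$. Consider the step at $\sigma$, and let $\str H$ be $\str B^*$ without the non-corners of $\str D_\sigma$. Every $\sigma'\neq\sigma$ misses some $v\in\sigma$, and so does its gadget. After fixing the randomness of the maps $g_{\sigma'}$, the current colour of $\sigma'$, whether true or decoded, is therefore a function of the colours of the cliques of $\str H$ missing $v$. Together, these current colours take at most $2^{xm^j}\leq2^y$ values. By Lemma~\ref{lem:decode}, the step changes the joint distribution by at most $\frac1y+\frac{4p+1}L\leq\frac2y$.

The total error is at most $\frac1{x'}+\frac1L+\frac{2m^j}y\leq\frac1{4x}+\frac1{4x}+\frac1{2x}=\frac1x$.
\end{proof}

\section{The size of Ramsey witnesses}\label{sec:ramsey}

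By Observation~\ref{obs:cherlin}, the Main Theorem is a special case of the following result.

\begin{theorem}\label{thm:general}
For every finitely obstructed class $\K$ and every $k\geq1$ there is $c$ such that the following holds. For all $n>k$ and $r\geq2$ there is a linearly ordered $\str C\in\K$ with at most $2^{R_k(n;r)^{cn}}$ vertices such that $\str C\longrightarrow(\str B)^{\str A}_r$ for all linearly ordered $\str A,\str B\in\K$ with $|A|=k$ and $|B|=n$.
\end{theorem}

\begin{corollary}\label{cor:tower}
Fix primitive admissible parameters, $k\geq3$ and $r\geq4$. Let $N(n)$ be the least number such that all linearly ordered $\str A,\str B\in\Aclass$ with $|A|=k$ and $|B|=n$ have a Ramsey witness for $r$ colours in $\Aclass$ with at most $N(n)$ vertices. Then
\[ \tw_k(\Omega(n))\leq N(n)\leq\tw_{k+1}(O(n)). \]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $m=R_k(n;r)$, $x=m^n$ and $L=\lceil x^{c_k}\rceil$. Since $n>k$, the $k$-subsets of $[m]$ cannot all receive different colours, so $r<\binom mk\leq x$. Take $\str\Gamma$ from Theorem~\ref{thm:witness}, and equip $[m]\times\Gamma$ with the preimages of its relations under the projection. This structure is $\F$-free, so by (K3) we can add tuples to it and obtain some $\str C\in\K$. Order $\str C$ so that the first coordinate is non-decreasing. Its size is $m|\Gamma|\leq2^{m^{cn}}$ for a suitable constant $c$.

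Let $\chi$ be an $r$-colouring of the copies of $\str A$ in $\str C$, extended arbitrarily to all $k$-subsets of $C$. Let $P$ be the system given by Theorem~\ref{thm:witness}, and let $\Phi$ be the random map given for $P$ by Theorem~\ref{thm:simulation}. For a $k$-set $I\subseteq[m]$, let $\str A_I$ be the sort obtained by placing the vertices of $\str A$ on the levels of $I$ in increasing order. Define $\str B_J$ for $n$-sets $J$ in the same way.

For every outcome of $\Phi$, the colouring $I\mapsto\Phi(\str A_I)$ has a monochromatic $n$-set. Hence some $n$-set $J$ is monochromatic with probability at least $\binom mn^{-1}>\frac1x$. Every ordered copy of $\str A$ in $\str B_J$ has sort $\str A_I$ for some $I\subseteq J$. By Theorem~\ref{thm:simulation}, all these copies have the same colour with positive probability under $P_{\str B_J}$.

Such a colouring has the form~\eqref{eq:pullback} for a homomorphism $\theta\colon\str B_J\to\str\Gamma$. The map $v\mapsto(\lambda(v),\theta(v))$ is an order-preserving homomorphism $\str B\to\str C$, so by (K2) it is an embedding. All copies of $\str A$ in its image have the same colour.
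\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tower}]
For fixed $k\geq3$ and $r\geq4$ we have $R_k(n;r)=\tw_k(\Theta(n))$, by the Erd\H os--Rado bound~\cite{ER} and the stepping-up lemma (see~\cite[Section~4.7]{GRS}). As $k\geq3$, also $R_k(n;r)^{cn}\leq\tw_k(O(n))$, which gives the upper bound.

For the lower bound, let all non-zero distances in $\str A$ and $\str B$ be equal to the distance $M$ from Theorem~\ref{thm:known}. Every $k$-subset of $\str B$ is then a copy of $\str A$, so every witness has at least $R_k(n;r)$ vertices.
\end{proof}

\section{Conclusion}

We bounded the Ramsey witnesses for all primitive 3-constrained classes by a tower whose height depends only on the size of the coloured space. The diameter and the forbidden triangles affect only the constant $c$. For pairs and a fixed number of colours the bound is $2^{2^{O(n^2)}}$.

\subsection*{Future work}
The exponential separating our two bounds arises only in the construction of $\str\Gamma$. It cannot be removed by improving Theorem~\ref{thm:witness} as stated: $\str\Gamma$ contains every member of $\K$ with $L$ vertices, and already for the class of all graphs this forces exponential size. A proof of a sharp upper bound would need a different way of using the witness.

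\begin{question}
Is $N(n)\leq\tw_k(n^{O(1)})$ in Corollary~\ref{cor:tower}?
\end{question}

We have made no attempt to control the dependence of $c$ on $\delta$, which comes partly from Theorem~\ref{thm:hl}. Such control would be needed for good bounds in the classes of infinite diameter.

\end{document}
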